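# Complexity at finite resolution: how the ε-entropy reaches its plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Pesin and Brudno identify the error growth of a chaotic system with its entropy and algorithmic complexity, but only at infinite resolution. We determine the correction at finite resolution $\epsilon$. For any $C^2$ map, in any dimension, the gap between the Kolmogorov–Sinai entropy and the $\epsilon$-entropy is bounded through the distribution of a single quantity of the tangent dynamics. This gives power laws governed by the generalized Lyapunov exponents. It also gives a power law for the topological entropy of every $C^\infty$ surface diffeomorphism with positive entropy. For almost every chaotic parameter of the logistic map we obtain the first correction exactly: $h(\epsilon)=\lambda-\kappa\epsilon+o(\epsilon)$, with an explicit $\kappa>0$. The same $\kappa$ governs the algorithmic complexity. With a mean square error $D$ the correction is proportional to $D^{1/3}$, again with an explicit coefficient.

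## 1 Introduction

A chaotic trajectory is hard to forecast and hard to describe, and one number measures both difficulties. For an ergodic natural (SRB) measure, the theorems of Pesin and Brudno give

$$\sum_{\lambda_i>0}\lambda_i=h_{KS}={\cal C}\ln 2 , \tag{1.1}$$

where $\lambda_i$ are the Lyapunov exponents, $h_{KS}$ is the Kolmogorov–Sinai entropy and ${\cal C}$ is the algorithmic complexity per step. Boffetta, Cencini, Falcioni and Vulpiani [1] base their account of complexity on this identity. Since it refers to infinite resolution, they turn to the $\epsilon$-entropy $h(\epsilon)$ [2], which tends to $h_{KS}$ as $\epsilon\to0$. A plateau of $h(\epsilon)$ is their working signature of deterministic chaos. Here we ask how far below the plateau $h(\epsilon)$ lies.

The classical approach bounds the gap by the tail or local entropy of Bowen [3] and Newhouse [4]. This controls all invariant measures at once, and the resulting rates are very slow. For analytic maps the tail entropy is $O(\ln|\ln\epsilon|/|\ln\epsilon|)$ [5,6]. Burguet, Liao and Yang [7] obtained $O(1/|\ln\epsilon|)$ for smooth multimodal interval maps and showed that $x\mapsto4x(1-x)$ attains this order. They also showed that the decay can be arbitrarily slow for $C^\infty$ surface diffeomorphisms.

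The closest earlier result is also in [7]. For the single map $4x(1-x)$, the gap in *topological* entropy is $o(\epsilon^\gamma/|\ln\epsilon|)$ for every $\gamma<1$, so the tail entropy can be a poor guide. The corresponding small-distortion problem for finite-state sources was studied by Marton [8]. It is also well known that folds decide whether a partition is generating [9,10]. We know of no general power law for the gap, and of no computation of its leading term for a map with a critical point. We provide both.

Sect. 2 fixes the definitions. In Sect. 3 we prove the general bound and apply it to intermittent maps and to surfaces. Sect. 4 gives the exact slope of $h(\epsilon)$ for the logistic map, and Sect. 5 treats the mean square error. Sect. 6 contains some remarks. Two Appendices hold the more technical proofs.

## 2 Three ways of fixing the accuracy

Let $X$ be a compact subset of a Riemannian manifold, $f$ a map which is $C^2$ near $X$ with $f(X)\subset X$, and $\mu$ an invariant probability measure on $X$. We work with two-sided trajectories ${\bf x}=(x_t)_{t\in\mathbb Z}$, where $x_{t+1}=f(x_t)$, under the stationary law with marginal $\mu$. Probability and average are written $P$ and $\langle\cdot\rangle$. The letter $C$ denotes positive constants.

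The $\epsilon$-entropy of Sect. 3.5 of [1] is

$$h(\epsilon)=\inf_{{\rm diam}\,{\cal A}\le\epsilon}h_{Sh}({\cal A}), \tag{2.1}$$

where $h_{Sh}({\cal A})$ is the entropy rate of the labels of the trajectory in a finite partition ${\cal A}$.

One may also encode $n$ steps at a time [11]. Call a finite partition ${\cal P}$ *$(n,\epsilon)$-admissible* if any two points of one cell stay within distance $\epsilon$ at the times $0,\dots,n-1$. Put

$$h_b(\epsilon)=\inf_{n,{\cal P}}\ \frac{H({\cal P})}{n}. \tag{2.2}$$

Taking for ${\cal P}$ the words of length $n$ of ${\cal A}$ shows that $h_b(\epsilon)\le h(\epsilon)\le h_{KS}$.

Finally, for an interval map one may constrain only the mean square error. Let $Z$ be a finite-valued process, jointly stationary with ${\bf x}$, and let $D(Z)=\langle{\rm Var}(x_0|Z)\rangle$. We denote by $R(D)$ the infimum of the mutual information rate between ${\bf x}$ and $Z$ under the constraint $D(Z)\le D$. This is the process form of Shannon's rate–distortion function [12].

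We use two standard facts [13]. Entropy is continuous along increasing sequences of factors. Also, for jointly stationary finite-valued processes $\xi,\zeta$, Pinsker's formula holds:

$$h_{Sh}(\xi,\zeta)=h_{Sh}(\zeta)+H(\xi_0\,|\,\xi_1,\xi_2,\dots;\zeta). \tag{2.3}$$

Conditioning on $\zeta$ always means conditioning on the whole two-sided sequence.

## 3 The effects of intermittency on the ε-entropy

### 3.1 A bound from the tangent dynamics

Consider the bounded sequences of tangent vectors $w_t$ at $x_t$, $t\in\mathbb Z$, and define

$$\Gamma({\bf x})=\sup\big\{|w_0|:\ |w_{t+1}-Df(x_t)w_t|\le1\ \text{ for all }t\big\}\in[0,\infty]. \tag{3.1}$$

This is the amplification factor familiar from shadowing theory [14]. It is measurable, because the supremum restricted to $\sup_t|w_t|\le k$ is upper semicontinuous in ${\bf x}$ for each $k$. Write $\Gamma_t$ for its value on the trajectory shifted by $t$.

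Since $f$ is $C^2$, there are $\epsilon_0,B>0$ with the following property. If two trajectories stay within $\delta\le\epsilon_0$ at all times, their separation $w_t=\exp_{x_t}^{-1}y_t$ satisfies $|w_{t+1}-Df(x_t)w_t|\le B\delta^2$. Therefore

$$\mathrm{dist}(x_t,y_t)\le B\delta^2\,\Gamma_t({\bf x}). \tag{3.2}$$

A description with accuracy $\delta$ is thus much more accurate than it appears, except at the times when $\Gamma_t$ is of order $1/\delta$ or larger.

Fix $N$ such that, for every $\delta\le\epsilon_0$, there is a finite partition ${\cal Q}_\delta$ of $X$ with cells of diameter at most $\delta/2$, of which any set of diameter at most $\delta$ meets at most $N$. The Voronoi cells of a maximal $\delta/4$-separated set have this property.

**Theorem 1.** *For $\epsilon\le\epsilon_0$,*

$$0\le h_{KS}-h(\epsilon)\le h_{KS}-h_b(\epsilon)\le\ln N\sum_{j\ge0}P\Big(\Gamma>\frac{2^j}{4B\epsilon}\Big). \tag{3.3}$$

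*In particular, if $P(\Gamma>u)\le Cu^{-\theta}$ for all $u>0$, both gaps are $O(\epsilon^\theta)$.*

*Proof.* Fix an $(n,\epsilon)$-admissible partition ${\cal P}$. By a *description* we mean a finite-valued process which is a function of ${\bf x}$ and commutes with the shift by $n$ steps. Its entropy is counted per block of $n$ steps.

Given a description $\zeta$, let $\Sigma_t$ be the support of the conditional law of $x_t$ given $\zeta$. Say that $\zeta$ has *accuracy* $\delta$ if almost surely ${\rm diam}\,\Sigma_t\le\delta$ for all $t$. The labels of $x_{in}$ in ${\cal P}$, $i\in\mathbb Z$, form a description with accuracy $\epsilon$ and entropy at most $H({\cal P})$.

Suppose that $\zeta$ has accuracy $\delta\le\epsilon_0$. Draw ${\bf x}$ and ${\bf y}$ independently from the conditional law given $\zeta$. Almost surely they stay within $\delta$ at all times, so (3.2) applies. By Fubini's theorem, ${\rm diam}\,\Sigma_t\le2B\delta^2\Gamma_t({\bf x})$ for almost every ${\bf x}$. Hence the event $E_t=\{{\rm diam}\,\Sigma_t>\delta/2\}$ satisfies

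$$P(E_t)\le P\big(\Gamma>1/(4B\delta)\big).$$

Let $\xi_t$ be the label of $x_t$ in ${\cal Q}_\delta$ when $E_t$ occurs, and a blank otherwise. The description $(\zeta,\xi)$ has accuracy $\delta/2$. The event $E_t$ is determined by $\zeta$, so the times at which refinement is needed cost no information. On $E_t$ the symbol $\xi_t$ has at most $N$ possible values given $\zeta$. By (2.3), the entropy increases by at most

$$\sum_{t=0}^{n-1}H(\xi_t|\zeta)\le n\ln N\;P\big(\Gamma>1/(4B\delta)\big).$$

Repeat this step with $\delta=\epsilon,\epsilon/2,\epsilon/4,\dots$ The descriptions increase and in the limit determine ${\bf x}$. Their entropies therefore tend to $nh_{KS}$. Summing the increments, dividing by $n$ and taking the infimum over $n$ and ${\cal P}$ gives (3.3). ∎

### 3.2 Generalized Lyapunov exponents

Suppose that along ${\bf x}$ there is an invariant splitting $E^s\oplus E^u$, with projections $\Pi^s_t,\Pi^u_t$, and that $Df$ is invertible on $E^u$. Put

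$$G^s_k=\|Df^k(x_{-k})\,\Pi^s_{-k}\|,\qquad G^u_k=\|(Df^k|_{E^u(x_0)})^{-1}\,\Pi^u_k\| .$$

For a sequence as in (3.1), solve the recursion from time $-n$ for the stable component of $w_0$, and from time $n$ for the unstable one. This gives

$$|w_0|\le\sum_{k=0}^{n-1}G^s_k+\sum_{k=1}^{n}G^u_k+(G^s_n+G^u_n)\sup_t|w_t| .$$

If the two series converge, the last term vanishes as $n\to\infty$. Hence in all cases

$$\Gamma\le\sum_{k\ge0}G^s_k+\sum_{k\ge1}G^u_k . \tag{3.4}$$

**Corollary 1.** *Let $\theta>0$. If the moments $\langle(G^s_k)^\theta\rangle$ and $\langle(G^u_k)^\theta\rangle$ are finite and decay exponentially in $k$, then $h_{KS}-h_b(\epsilon)=O(\epsilon^\theta)$.*

Indeed $\langle\Gamma^\theta\rangle<\infty$, by subadditivity of $u^\theta$ for $\theta\le1$ and by Minkowski's inequality for $\theta>1$. Markov's inequality and Theorem 1 then apply.

For a chaotic one-dimensional map take $E^s=\{0\}$, so that $G^u_k=1/|Df^k(x_0)|$. Provided these moments are finite, the hypothesis reads

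$$L(-\theta)<0,\qquad L(q)=\limsup_{k\to\infty}\frac1k\ln\langle|Df^k|^q\rangle .$$

The generalized Lyapunov exponents, used in [1] to describe finite-time fluctuations, therefore also control the finite-resolution correction.

### 3.3 Smooth maps of surfaces

Let $f$ be a $C^\infty$ diffeomorphism of a closed surface with topological entropy $h_T>0$. Ergodic measures of maximal entropy exist [4]. Buzzi, Crovisier and Sarig [15, Sect. 1] proved that for each of them there is $\chi>0$ with the following property. For every small $\eta>0$ there is a set $\Lambda$, with an invariant splitting along its orbits, such that

$$\|Df^k|_{E^s(f^ny)}\|,\ \|Df^{-k}|_{E^u(f^ny)}\|\le Ce^{-\chi k+\eta|n|}\qquad(y\in\Lambda,\ k\ge0,\ n\in\mathbb Z), \tag{3.5}$$

and the first entrance time $\tau$ into $\Lambda$ has an exponentially decaying tail.

Let ${\cal N}_n(\epsilon)$ be the least number of trajectories needed to approximate every trajectory within $\epsilon$ for $n$ steps.

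**Corollary 2.** *For every such $f$ and every ergodic measure of maximal entropy there is $\theta>0$ with $h_T-h_b(\epsilon)=O(\epsilon^\theta)$. Moreover, for all small $\epsilon$ and all $n$,*

$$\frac1n\ln{\cal N}_n(\epsilon)\ge h_T-C\epsilon^\theta. \tag{3.6}$$

*Proof.* Take $\eta<\chi/2$. Let $e^s,e^u$ be unit vectors in the two subspaces at a point of $\Lambda$. By (3.5),

$$|Df^ke^s|\le Ce^{-\chi k},\qquad |Df^ke^u|\ge C^{-1}e^{(\chi-\eta)k}.$$

For one fixed large $k$ these lengths differ by at least 1. Hence the angle between $E^s$ and $E^u$ is bounded below on $\Lambda$.

Each iteration changes the sine of this angle by a bounded factor. The projections at a general point $x$ therefore have norm at most $Ce^{b\tau(x)}$ for some $b$. Using (3.5) again,

$$G^s_k\le Ce^{-\chi k+(b+\eta)\tau(x_{-k})},\qquad G^u_k\le Ce^{-\chi k+(b+\eta)\tau(x_k)} .$$

For small $\theta$ we have $\langle e^{\theta(b+\eta)\tau}\rangle<\infty$, and Corollary 1 applies.

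Finally, assigning each point to one of the approximating trajectories gives an $(n,2\epsilon)$-admissible partition. Thus $\ln{\cal N}_n(\epsilon)\ge n\,h_b(2\epsilon)$, which proves (3.6). ∎

The power law holds even for the maps of [7] whose tail entropy decays arbitrarily slowly.

## 4 The ε-entropy of the logistic map

### 4.1 Twin trajectories

Let $f(x)=ax(1-x)$ on $[0,1]$, and put $c=1/2$ and $c_n=f^n(c)$. We assume

$$\liminf_{n\to\infty}\frac1n\ln|Df^n(c_1)|>0,\qquad\lim_{n\to\infty}\frac1n\ln|c_n-c|=0 . \tag{4.1}$$

In particular $c$ is not periodic. Avila and Moreira [16] proved that (4.1) holds for Lebesgue almost every $a$ for which $f$ has no attracting cycle. It also holds at $a=4$.

We use two known consequences of the first condition in (4.1).

* The intervals of monotonicity of $f^n$ have length at most $Ce^{-\alpha n}$, for some $\alpha>0$ [17].
* There is a unique absolutely continuous invariant probability $\mu$. It is ergodic and satisfies $\mu(I)\le C|I|^{1/2}$ for every interval $I$ [18,19]. Its entropy equals its Lyapunov exponent $\lambda>0$ [20].

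Let $s_t=\pm1$ be the sign of $x_t-c$. Since the monotonicity intervals shrink, $s_t,s_{t+1},\dots$ determine $x_t$. The past signs $\omega=(s_{-1},s_{-2},\dots)$ select inverse branches $g_k$ of $f^k$, with $g_0$ the identity and $x_{-k}=g_k(x_0)$. A trajectory is thus specified by $(\omega,x_0)$.

Let $W_k$ be the interval on which $g_k$ is defined, and let $W(\omega)=\bigcap_kW_k$. Let $r=r(\omega)$ be the radius of the largest open interval centred at $c$ inside $W(\omega)$, with $r=0$ if there is none. For $r>0$ put

$$d_k=|g_k'(c)|,\qquad M=\max_{k\ge0}d_k,\qquad S=\sum_{k\ge0}d_k^2 . \tag{4.2}$$

Because $f$ has negative Schwarzian derivative, $|g_k'|^{-1/2}$ is concave [19]. This gives the Koebe bounds

$$(1+u/r)^{-2}\le\frac{|g_k'(c\pm u)|}{d_k}\le(1-u/r)^{-2}\qquad(0\le u<r). \tag{4.3}$$

The lower bound implies $d_k\le Ce^{-\alpha k}/r$. Hence $M$ and $S$ are finite, and both are at least 1.

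The next lemma describes the passages near $c$. It is proved in Appendix A. We write $\nu$ for the law of $\omega$.

**Lemma.**

1. *Given $\omega$, the point $x_0$ has a density $\varphi_\omega$, positive and continuous in the interior of $W(\omega)$. The ratio $\varphi_\omega(c\pm u)/\varphi_\omega(c)$ obeys the bounds in (4.3).*
2. *For every $p$, $P(|x_0-c|<t,\ r<t)=O(t^p)$ as $t\to0$.*
3. *The measure $\nu_c(d\omega)=\varphi_\omega(c)\,1_{r>0}\,\nu(d\omega)$ has finite mass $\rho_c>0$, and all negative powers of $r$ are $\nu_c$-integrable.*
4. *Put $v=(x_0-c)/\epsilon$. For fixed $\ell$, the law of $(\omega,v)$ restricted to $|v|\le\ell$ equals $\epsilon\,\nu_c(d\omega)\,dv$, up to $o(\epsilon)$ in total variation.*

Thus $\rho_c$ is the invariant density at $c$. We write $\langle\cdot\rangle_c$ for the average with respect to $\nu_c/\rho_c$, that is, over the pasts of trajectories which pass near $c$.

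A heuristic count suggests the answer. The trajectories $(\omega,c+u)$ and $(\omega,c-u)$, which we call *twins*, have the same future. At time $-k$ their distance is about $2ud_k$, so they remain within $\epsilon$ forever if $2uM\le\epsilon$. Such passages have frequency $\epsilon\rho_c\langle1/M\rangle_c$, and each should save one bit. We now prove that this count is exact to first order.

**Theorem 2.** *Under (4.1), as $\epsilon\to0$,*

$$h(\epsilon)=\lambda-\kappa\epsilon+o(\epsilon),\qquad h_b(\epsilon)=\lambda-\kappa\epsilon+o(\epsilon),\qquad\kappa=\rho_c\ln2\,\Big\langle\frac1M\Big\rangle_c>0. \tag{4.4}$$

Since $h_b\le h$, it suffices to bound $h_b$ from below and $h$ from above.

### 4.2 No code saves more

Let ${\cal P}$ be $(n,\epsilon)$-admissible, and let $\zeta$ be the labels of the points $x_{in}$. The signs generate, so (2.3) and the chain rule give

$$n\lambda-H({\cal P})\le H(s_0,\dots,s_{n-1}|x_n,\zeta)=\sum_{t=0}^{n-1}H(s_t|x_{t+1},\zeta). \tag{4.5}$$

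Call ${\bf x}$ *ambiguous* if some trajectory ${\bf y}$ has $y_0=1-x_0$ and $|y_t-x_t|\le\epsilon$ for all $t$. Trajectories with the same labels stay within $\epsilon$ of each other. Hence, given $x_{t+1}$ and $\zeta$, the sign $s_t$ can be uncertain only if the trajectory shifted by $t$ is ambiguous. Therefore

$$\lambda-h_b(\epsilon)\le\ln2\;P({\bf x}\text{ is ambiguous}). \tag{4.6}$$

Ambiguity requires $|v|\le1/2$. Fix $(\omega,v)$ with $r>0$ and $2|v|M>1$, and choose $k$ with $2|v|d_k>1$. As $\epsilon\to0$, the points $x_{-1},\dots,x_{-k}$ tend to preimages of $c$, all different from $c$. So for small $\epsilon$ any ${\bf y}$ as above has the same signs as ${\bf x}$ at these times. But then

$$|y_{-k}-x_{-k}|=|g_k(c-\epsilon v)-g_k(c+\epsilon v)|=2|v|d_k\,\epsilon\,(1+o(1))>\epsilon,$$

which is a contradiction. Thus $(\omega,v)$ is not ambiguous for small $\epsilon$.

The remaining values of $v$ fill an interval of length $1/M$. Part 4 of the Lemma, (4.6) and the reverse Fatou lemma give

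$$\limsup_{\epsilon\to0}\frac{\lambda-h_b(\epsilon)}{\epsilon}\le\ln2\int\frac{\nu_c(d\omega)}{M}=\kappa .$$

### 4.3 A partition which attains the bound

Fix $0<\eta<1$ and an integer $K$, and let $U$ be uniform on $[0,1]$. Centre a cell of length $(1-\eta U)\epsilon$ at each of the finitely many points of $f^{-k}(c)$, $0\le k\le K$. Divide the rest of $[0,1]$ at the points $(j+U)\epsilon$, with $j$ an integer.

For small $\epsilon$ this defines a random partition ${\cal A}$ into intervals of length at most $\epsilon$. A given interval of length $l$ contains a dividing point with probability at most

$$\frac l\epsilon+\frac{4l}{\eta\epsilon}\le\frac{5l}{\eta\epsilon}.$$

Fix $\omega$ with $r>0$, and take $0<v<(1-\eta)/(2M)$. For small $\epsilon$, compare the labels of the twins through $c\pm\epsilon v$.

* At positive times the twins coincide.
* At time $-k$, with $0\le k\le K$, both are closer than $(1-\eta)\epsilon/2$ to $g_k(c)$. They lie in the same cell.
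* At time $-k$, with $k>K$, their distance is at most $8\epsilon vd_k\le4\epsilon d_k$, by (4.3).

Hence the twins have the same labels at all times with probability at least

$$p_K(\omega)=\max\Big(0,\ 1-\frac{20}{\eta}\sum_{k>K}d_k\Big).$$

Let $\zeta$ be the labels in ${\cal A}$. By (2.3),

$$\lambda-h_{Sh}({\cal A})=H(s_0|x_1,\zeta)\ge H(s_0|x_1,\omega,\zeta).$$

Given $x_1$ and $\omega$, only the two twins are possible. Since $f$ is symmetric, their probabilities are proportional to $\varphi_\omega(c\pm\epsilon v)$, and both tend to $1/2$. When the twins have the same labels, $\zeta$ gives no further information, so the conditional entropy tends to $\ln2$.

Average over $U$, count both signs of $v$, and apply Fatou's lemma. This yields

$$\liminf_{\epsilon\to0}\frac{\lambda-h(\epsilon)}{\epsilon}\ge\ln2\int\frac{1-\eta}{M}\,p_K(\omega)\,\nu_c(d\omega).$$

Since $\sum_kd_k<\infty$, we have $p_K\uparrow1$ as $K\to\infty$. Letting $K\to\infty$ and then $\eta\to0$ completes the proof of Theorem 2. ∎

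### 4.4 An example: the Ulam point

At $a=4$ the invariant density is $1/(\pi\sqrt{x(1-x)})$, so $\rho_c=2/\pi$. The conjugacy with the tent map gives

$$|Df^k(x_0)|=2^k\sqrt{\frac{x_k(1-x_k)}{x_0(1-x_0)}} . \tag{4.7}$$

Hence $d_k\le2^{-k}$ and $M=1$. We obtain

$$h(\epsilon)=\ln2\,\Big(1-\frac{2\epsilon}{\pi}\Big)+o(\epsilon). \tag{4.8}$$

Here $\mu$ has maximal entropy. Since $\ln{\cal N}_n(\epsilon)\ge n\,h_b(2\epsilon)$, the gap in topological entropy is at most $(4\ln2/\pi)\epsilon+o(\epsilon)$. This improves the estimate of [7] quoted in Sect. 1.

The example also shows that the order in Theorem 1 can be attained. Write $x_k=\sin^2(\pi y_k/2)$, where $y_k$ is uniform on $[0,1]$. By (3.4) and (4.7),

$$\Gamma\le\sum_{k\ge1}\frac{2^{-k}}{\sin\pi y_k}.$$

If $\Gamma>3u$, then $1/\sin\pi y_k>2^{k/2}u$ for some $k$. For each $k$ this has probability at most $2^{-k/2}/u$, so $P(\Gamma>3u)\le3/u$. Theorem 1 gives a gap $O(\epsilon)$, which by (4.8) is the true order.

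### 4.5 Algorithmic complexity

Let ${\cal K}_n(x,\epsilon)$ be the bit length of the shortest self-delimiting program which prints rationals $y_0,\dots,y_{n-1}$ with $|y_t-f^t(x)|<\epsilon/2$.

**Corollary 3.** *Under (4.1), the upper and lower limits of $\langle{\cal K}_n\rangle/n$ as $n\to\infty$ both equal $(\lambda-\kappa\epsilon+o(\epsilon))/\ln2$.*

*Proof.* Group the points $x$ according to their first shortest program. This gives an $(n,\epsilon)$-admissible partition, so Kraft's inequality yields $\langle{\cal K}_n\rangle\ln2\ge n\,h_b(\epsilon)$.

Conversely, take a partition ${\cal A}$ from Sect. 4.3 at resolution $\epsilon-\epsilon^2$. Each cell lies within distance less than $\epsilon/2$ of one rational. A program can list these finitely many rationals and then give the Lempel–Ziv code of the labels. Its mean length is $n\,h_{Sh}({\cal A})/\ln2+o(n)$. ∎

This is the finite-resolution form of (1.1), in the mean and with its first correction.

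## 5 Mean square accuracy

With a mean square criterion, a bit can be transmitted in part. Let ${\cal H}(m)$ be the entropy of a random sign with mean $m$; its variance is $1-m^2$. Define

$$\psi(b)=\max_{0\le m\le1}\big[{\cal H}(m)-b(1-m^2)\big],\qquad b\ge0. \tag{5.1}$$

This is the classical rate–distortion problem for a two-point source, and it has the Curie–Weiss form (see e.g. [21]). The maximizer $m(b)$ is the largest solution of $m=\tanh(2bm)$ and is continuous in $b$. Putting $p=(1-m)/2$, we have $1-m^2\ge2p$, and hence

$$0\le\psi(b)\le\ln(1+e^{-2b}). \tag{5.2}$$

**Theorem 3.** *Under (4.1), as $D\to0$,*

$$R(D)=\lambda-3\Big(\frac\beta2\Big)^{2/3}D^{1/3}+o(D^{1/3}),\qquad\beta=\rho_c\,\big\langle S^{-1/2}\big\rangle_c\int_{-\infty}^{\infty}\psi(v^2)\,dv>0 . \tag{5.3}$$

*Proof.* By (2.3), the information rate between ${\bf x}$ and $Z$ is $\lambda-H(s_0|x_1,Z)$. Introduce

$$\Phi(\epsilon)=\sup_Z\Big[H(s_0|x_1,Z)-\frac{D(Z)}{\epsilon^2}\Big]. \tag{5.4}$$

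The function $\lambda-R(D)$ is nondecreasing. It is also concave, because one can choose at random between two processes $Z$ and record the choice. Therefore, for $D>0$,

$$\lambda-R(D)=\inf_{\epsilon>0}\big[\Phi(\epsilon)+D/\epsilon^2\big].$$

In Appendix B we prove that

$$\Phi(\epsilon)=\beta\epsilon+o(\epsilon). \tag{5.5}$$

Since $\Phi$ is nondecreasing and positive, only small $\epsilon$ matter in the infimum as $D\to0$. The minimum of $\beta\epsilon+D/\epsilon^2$ is $3(\beta/2)^{2/3}D^{1/3}$, which gives (5.3). ∎

The exponent has a simple origin. A fraction of order $\epsilon$ of the bits is saved, each at the price of a squared error of order $\epsilon^2$. Hence $D$ is of order $\epsilon^3$.

## 6 Concluding remarks

For almost every chaotic logistic map the plateau of the $\epsilon$-entropy is never exactly flat. Its slope is fixed by the invariant density at the critical point and by the derivatives along the backward orbits of that point. To first order, coding long blocks gains nothing over a well-placed partition into intervals.

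The approach to the plateau also depends on how accuracy is measured. The gap is linear in a uniform tolerance, but it scales as the power $2/3$ of the root mean square error.

In higher dimension we have obtained upper bounds only, and the exponent in Corollary 2 is not explicit. For the natural measures of the Hénon or standard maps, Theorem 1 reduces a power-law bound to a tail estimate for $\Gamma$, which we have not proved. It is natural to conjecture that homoclinic tangencies play there the role of the critical point in (4.4).

## Appendix A. Passages near the critical point

We begin with a geometric observation. Let $I\subset[0,1]$ be an interval containing $x_0$ and not contained in $W(\omega)$. Let $n\ge1$ be the first index with $I\not\subset W_n$.

Both inverse branches of $f$ have domain $[0,c_1]$. Thus $g_{n-1}$ is defined on $I$, is at most $c_1$ at $x_0$, and exceeds $c_1$ somewhere on $I$. It therefore equals $c_1$ at some $y\in I$. Then $y=c_n$ and $g_n(y)=c$, so $c$ and $x_{-n}$ belong to one monotonicity interval of $f^n$. Hence

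$$c_n\in I\qquad\text{and}\qquad|x_{-n}-c|\le Ce^{-\alpha n}. \tag{A.1}$$

The second event has probability at most $Ce^{-\alpha n/2}$.

**Part 2.** Take $I=(c-t,c+t)$, and let $n(t)$ be the first $n\ge1$ with $c_n\in I$. By (A.1), the probability in question is at most $Ce^{-\alpha n(t)/2}$, and it vanishes if there is no such $n$. The second condition in (4.1) gives $n(t)/|\ln t|\to\infty$, which proves the claim.

**Part 1.** Apply (A.1) to $I=(x_0-t,x_0+t)\cap[0,1]$. The probability that $I\not\subset W(\omega)$ is at most

$$C\sum_n\min(e^{-\alpha n/2},t^{1/2}),$$

which tends to zero with $t$. Thus $x_0$ is almost surely an interior point of $W(\omega)$.

The existence of regular conditional densities goes back to Ledrappier [20]. We derive the form needed here. Given the first $n$ past signs, $x_{-n}$ is distributed according to $\mu$ conditioned on the monotonicity interval $I_n=g_n(W_n)$. Replace this law by the uniform law on $I_n$. Then $x_0$ has density $q_n=|g_n'|/|I_n|$.

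The mean $L^1$ error of this replacement is

$$\sum_{I_n}\int_{I_n}|\rho-\bar\rho_{I_n}|\,dx,$$

where $\rho$ is the density of $\mu$ and $\bar\rho_{I_n}$ is its mean over $I_n$. The error tends to zero because the intervals shrink. By martingale convergence, along a subsequence $q_n\,dx$ converges weakly, almost surely, to the law of $x_0$ given $\omega$.

Each $q_n^{-1/2}$ is positive and concave, so $|q_n'/q_n|\le2/{\rm dist}(x,\partial W)$ in the interior of $W=W(\omega)$. Also $\int q_n=1$. The $q_n$ are therefore bounded and equicontinuous on compact subsets of the interior. A further subsequence converges there to a continuous density $\varphi_\omega$. It is not identically zero, since the conditional law is carried by the interior. It is therefore positive, and it inherits (4.3).

**Part 3.** If $t/2\le r<t$, then $\varphi_\omega\ge\frac49\varphi_\omega(c)$ on $(c-t/4,c+t/4)$. Thus

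$$\nu_c(t/2\le r<t)\le\frac9{2t}\,P(|x_0-c|<t,\ r<t)=O(t^{p-1})$$

for every $p$. Summing over dyadic $t\le1$ shows that $\nu_c$ is finite and integrates all negative powers of $r$. Positivity of $\rho_c$ is shown below.

**Part 4.** The density of $(\omega,v)$ with respect to $\nu(d\omega)\,dv$ is $\epsilon\,\varphi_\omega(c+\epsilon v)$. On $\{r\ge2\ell\epsilon\}$ it is at most $4\epsilon\,\varphi_\omega(c)$, so dominated convergence applies. The remaining part has mass $o(\epsilon)$ by Part 2.

**Positivity of $\rho_c$.** By Part 1, there are an open interval and a set of $\omega$ of positive measure on which $\varphi_\omega$ is bounded below. Hence $\rho$ is bounded below almost everywhere on that interval. Since monotonicity intervals shrink, it contains a point $z$ with $f^n(z)=c$ for some $n$. As $|f'|\le4$, invariance gives

$$\mu(c-\epsilon,c+\epsilon)\ge\mu(z-4^{-n}\epsilon,z+4^{-n}\epsilon)\ge C^{-1}\epsilon$$

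for small $\epsilon$. Part 4 then gives $\rho_c>0$. ∎

## Appendix B. Proof of Eq. (5.5)

Put $S_K=\sum_{k=0}^Kd_k^2$, and fix $K$ and $\ell$. The endpoints of $W_K$ belong to $\{0,c_1,\dots,c_K\}$, and $c$ is not periodic. Hence there is $\gamma>0$ such that, for small $\epsilon$, the event $E=\{|v|\le\ell\}$ has the following consequences:

* the branch $g_K$ is defined on $(c-\gamma,c+\gamma)$;
* $|x_{-k}-c|\ge\gamma$ for $1\le k\le K$.

In particular, two occurrences of $E$ are more than $K$ steps apart, and $S_K$ is defined on $E$.

### B.1 The upper bound

Fix $0<\eta<1/3$ and take $\ell$ an integer. For any $Z$, let $Y_t$ be the conditional mean of $x_t$ given $Z$, and put $D=D(Z)$. The event $E$ is determined by $x_1$. Let $\omega^K=(s_{-1},\dots,s_{-K})$ on $E$, and a blank otherwise. Then

$$H(s_0|x_1,Z)\le H(\omega^K|x_1,Z)+H(s_0|x_1,\omega^K,Z).$$

Guessing $\omega^K$ from the signs of $Y_{-k}-c$ fails with probability $p\le KD/\gamma^2$. Fano's inequality, maximized over $p$, gives

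$$H(\omega^K|x_1,Z)-\frac{\eta D}{\epsilon^2}\le\ln\big(1+2^Ke^{-\eta\gamma^2/(K\epsilon^2)}\big)=o(\epsilon).$$

Let $m$ be the conditional mean of $s_0$ given $(x_1,\omega^K,Z)$. The second entropy is $\langle{\cal H}(m)\rangle$. Given the same variables, $x_0$ has variance $(1-m^2)\epsilon^2v^2$. On $E$, for $k\le K$, the point $x_{-k}$ has variance $(1-m^2)\epsilon^2v^2d_k^2(1+o(1))$, uniformly.

The windows of $K+1$ steps ending at occurrences of $E$ are disjoint. By stationarity we obtain the two inequalities

$$\frac D{\epsilon^2}\ge\big\langle1_{E^c}(1-m^2)v^2\big\rangle,\qquad\frac D{\epsilon^2}\ge(1-o(1))\big\langle1_E(1-m^2)v^2S_K\big\rangle .$$

Use them with weights $\eta$ and $1-2\eta$. Definition (5.1) then gives

$$\Phi(\epsilon)\le\big\langle1_E\,\psi((1-3\eta)v^2S_K)\big\rangle+\big\langle1_{E^c}\,\psi(\eta v^2)\big\rangle+o(\epsilon).$$

By Part 4 of the Lemma, the first term is at most

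$$\epsilon\,(1-3\eta)^{-1/2}\rho_c\langle S_K^{-1/2}\rangle_c\int\psi(v^2)\,dv+o(\epsilon).$$

The Lemma also gives $\mu(c-t,c+t)\le Ct$ for all $t>0$. With (5.2), the second term is at most $C\epsilon\sum_{i\ge\ell}(i+1)e^{-2\eta i^2}$.

Divide by $\epsilon$ and let successively $\epsilon\to0$, $\ell\to\infty$, $\eta\to0$ and $K\to\infty$. This gives $\limsup\Phi(\epsilon)/\epsilon\le\beta$.

### B.2 The lower bound

**The code.** Fix $0<\eta<1$ and an integer $J\ge1$, and put $\ell=(J+1)\eta$. Let $U$ be uniform on $[0,1]$. Give to $x$ the label consisting of its sign and of its *level* $j\ge0$, defined by

$$(j-1+U)\eta\epsilon<|x-c|\le(j+U)\eta\epsilon .$$

Call $t$ a *passage* if $x_t$ has level $j\le J$. For small $\epsilon$, passages are more than $K$ steps apart. By ergodicity they occur infinitely often.

At a passage set $m=m(j^2\eta^2S_K)$, with $S_K$ computed from the preceding $K$ signs. Using an independent coin, let $z_t=s_t$ with probability $(1+m)/2$, and $z_t=-s_t$ otherwise. Define $Z$ as follows:

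* at a passage, $Z_t$ consists of a marker, the level $j$ and $z_t$;
* at the $K$ times before a passage, $Z_t=s_t$;
* at all other times, $Z_t$ is the full label.

**The error.** Attribute each time to the first passage at or after it, and take that passage to be time 0. For $0\le k\le K$, estimate $x_{-k}$ by $g_k(c)+g_k'(c)\,mz_0\,j\eta\epsilon$. Averaging over the coin,

$$\big\langle(v-mz_0j\eta)^2\big\rangle=(1-m^2)v^2+m^2(|v|-j\eta)^2\le(1-m^2)v^2+\eta^2 .$$

For $k>K$, back to the previous passage, all the intervening signs are known. So $x_{-k}$ is known to lie in $g_k(W_k\cap[c-\ell\epsilon,c+\ell\epsilon])$.

If $r\ge2\ell\epsilon$, this interval has length at most $8\ell\epsilon d_k$. If $r<2\ell\epsilon$, its length is at most $Ce^{-\alpha k}$, and these passages contribute $o(\epsilon^3)$ by Part 2 of the Lemma. Since $S\le C/r^2$ is $\nu_c$-integrable, Parts 1 and 4 give, uniformly in $U$,

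$$\frac{D(Z)}{\epsilon^3}\le\int\nu_c(d\omega)\int_{j\le J}dv\,\Big[(1-m^2)v^2S_K+\eta^2S_K+64\ell^2(S-S_K)\Big]+o(1). \tag{B.1}$$

**The information saved.** To bound $H(s_0|x_1,Z)$ from below, condition further on $\omega$ and on all the coins at times $t\ne0$. Suppose that 0 is a passage and that $r\ge2\ell\epsilon$. The two twins have the same level at time 0.

Suppose also that they have the same labels at all times $t<-K$. Then they produce the same $Z_t$ for every $t\ne0$. Indeed, earlier passages depend only on those labels, and the windows of later passages contain only positive times. The only information on $s_0$ is then $z_0$. The prior probabilities of the twins tend to $1/2$, so the conditional entropy tends to ${\cal H}(m)$.

By (4.3), the probability over $U$ that the labels differ at some time $t<-K$ is at most $(8\ell/\eta)\sum_{k>K}d_k$. Combining this with (B.1) and averaging over $U$, denoted by a bar, we find

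$$\liminf_{\epsilon\to0}\frac{\Phi(\epsilon)}\epsilon\ge\int\nu_c(d\omega)\Big\{\overline{\int_{j\le J}dv\,\big[{\cal H}(m)-(1-m^2)v^2S_K\big]}-2\ell\Big[\eta^2S_K+64\ell^2(S-S_K)+\frac{8\ell}\eta\sum_{k>K}d_k\Big]\Big\}.$$

Let $K\to\infty$, and then let $\eta\to0$ and $J\to\infty$ with $\ell$ fixed. Part 3 of the Lemma justifies dominated convergence. Since $m(b)$ is continuous, the right side tends to

$$\int\nu_c(d\omega)\int_{-\ell}^{\ell}\psi(v^2S)\,dv .$$

As $\ell\to\infty$ this tends to $\beta$, which proves (5.5). ∎

## References

[1] G. Boffetta, M. Cencini, M. Falcioni, A. Vulpiani, Predictability: a way to characterize complexity, Phys. Rep. 356 (2002) 367; arXiv:nlin/0101029.

[2] P. Gaspard, X.-J. Wang, Noise, chaos, and $(\epsilon,\tau)$-entropy per unit time, Phys. Rep. 235 (1993) 291.

[3] R. Bowen, Entropy-expansive maps, Trans. Amer. Math. Soc. 164 (1972) 323.

[4] S. Newhouse, Continuity properties of entropy, Ann. of Math. 129 (1989) 215.

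[5] Y. Yomdin, Local complexity growth for iterations of real analytic mappings and semicontinuity moduli of the entropy, Ergodic Theory Dynam. Systems 11 (1991) 583.

[6] G. Binyamini, D. Novikov, Complex cellular structures, Ann. of Math. 190 (2019) 145.

[7] D. Burguet, G. Liao, J. Yang, Asymptotic $h$-expansiveness rate of $C^\infty$ maps, Proc. London Math. Soc. 111 (2015) 381; arXiv:1404.1771.

[8] K. Marton, Asymptotics of the epsilon-entropy of discrete stationary processes, Probl. Inf. Transm. 7 (1971) 91.

[9] P. Grassberger, H. Kantz, Generating partitions for the dissipative Hénon map, Phys. Lett. A 113 (1985) 235.

[10] E. Bollt, T. Stanford, Y.-C. Lai, K. Życzkowski, What symbolic dynamics do we get with a misplaced partition?, Physica D 154 (2001) 259.

[11] E. Posner, E. Rodemich, Epsilon entropy and data compression, Ann. Math. Statist. 42 (1971) 2079.

[12] R. Gray, D. Neuhoff, J. Omura, Process definitions of distortion-rate functions and source coding theorems, IEEE Trans. Inform. Theory 21 (1975) 524.

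[13] T. Downarowicz, *Entropy in Dynamical Systems*, Cambridge University Press, 2011.

[14] T. Sauer, C. Grebogi, J. Yorke, How long do numerical chaotic solutions remain valid?, Phys. Rev. Lett. 79 (1997) 59.

[15] J. Buzzi, S. Crovisier, O. Sarig, Strong positive recurrence and exponential mixing for diffeomorphisms, arXiv:2501.07455.

[16] A. Avila, C. G. Moreira, Statistical properties of unimodal maps: the quadratic family, Ann. of Math. 161 (2005) 831.

[17] T. Nowicki, D. Sands, Non-uniform hyperbolicity and universal bounds for S-unimodal maps, Invent. Math. 132 (1998) 633.

[18] T. Nowicki, S. van Strien, Invariant measures exist under a summability condition for unimodal maps, Invent. Math. 105 (1991) 123.

[19] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[20] F. Ledrappier, Some properties of absolutely continuous invariant measures on an interval, Ergodic Theory Dynam. Systems 1 (1981) 77.

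[21] K. Rose, A mapping approach to rate-distortion computation and analysis, IEEE Trans. Inform. Theory 40 (1994) 1939.
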